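# Online List Labeling with Distributional Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online list labeling, $n$ keys arrive one at a time and must be kept sorted in an array of $cn$ slots while moving few keys. Randomization has lowered the amortized cost from $\Theta(\log^2 n)$ to $\tilde O(\log n)$, and accurate rank predictions lower it further. We determine, up to $\log\log n$ factors, what is gained from predicting a *distribution* instead.

First, suppose that keys have hidden moving costs and that their shares of the total are predicted with Kullback–Leibler error $\eta$. The optimal expected cost is $\tilde\Theta((1+\eta)\log n)$. In particular, the $\log^2 n$ barrier survives randomization when costs are unknown: for every randomized algorithm, some input makes one fixed key move $\Omega((\log n/\log\log n)^2)$ times in expectation.

Second, suppose that the distribution of the keys is predicted with total variation error $\varepsilon$. The optimal amortized cost is $\tilde\Theta(1+\varepsilon\log n)$. There is a sharp threshold: the cost is constant if the true density is at most $c-\delta$ times the predicted one, and can be $\Omega(\log n)$ at $c+\delta$.

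Both lower bounds come from a new oblivious adversary, a branching random walk with Cauchy steps.

## 1 Introduction

The list labeling problem asks us to store $n$ keys, arriving online, in sorted order in an array of $m=cn$ slots, where $c>1$ is a constant. A data structure for it is a *list labeling array* (LLA). Deterministic LLAs need $\Theta(\log^2 n)$ amortized movements [11, 5]. Randomized LLAs achieve $O(\log n(\log\log n)^3)$ against an oblivious adversary [3] and need $\Omega(\log n)$ [6].

McCauley, Moseley, Niaparast and Singh [13] brought predictions to this problem. If every key comes with an estimate of its final rank, their structure replaces $n$ in the known bounds by the largest rank error. Their goal was to understand how the performance of a learned data structure degrades with the error of its model.

Their result leaves out the most common kind of model. A learned index predicts the *distribution* of the keys [12, 10]. Even a perfect model of this kind misjudges ranks by about $\sqrt n$ through sampling noise, so a guarantee in terms of rank error gives no asymptotic improvement.

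A second quantity one may wish to predict is the *price* of moving a key. For example, each movement may force an update to every record that refers to the key. Amortized bounds do not control this cost, because an LLA may move a few expensive keys very often.

This paper gives nearly matching upper and lower bounds for both kinds of prediction. The main results are the lower bounds, which hold for all randomized algorithms.

### 1.1 Our Contributions

**Prediction models.** In the *cost model*, key $x$ arrives with a prediction $q_x>0$, where $\sum_x q_x\le 1$. It also has a true cost $w_x\ge 0$, where $\sum_x w_x=1$, which is never revealed. The *weighted cost* is $\sum_x w_x\cdot\mathrm{moves}(x)$, and the error is
$$\eta=\sum_x w_x\log(w_x/q_x).$$
Having no prediction corresponds to $q_x=1/n$, and then $\eta\le\log n$.

In the *key model*, the LLA is given a continuous distribution $Q$. The keys are $n$ independent samples from an unknown continuous distribution $P$. An adversary sees all the samples and chooses their order. The error $\varepsilon$ is the total variation distance between $P$ and $Q$.

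**Upper bounds.** Let $C(n)=O(\log n(\log\log n)^3)$ be the amortized cost of the best known LLA, which we use as a black box. Neither of our data structures needs to know the error.

- In the cost model, the expected weighted cost is $O((1+\eta)C(n))$ (Theorem 2). Without predictions, *every* key moves $O(\log^2 n(\log\log n)^3)$ times in expectation.
- In the key model, the expected amortized cost is $O(1+\varepsilon C(n))$. It is $O(1)$ whenever $P\le(c-\delta)Q$ for a constant $\delta>0$ (Theorem 3).

**Lower bounds.** The following hold for every randomized LLA.

- In the cost model, for each $\eta\le\log n$, the expected weighted cost can be
$$\Omega\Big(\log n+\frac{\eta\log n}{(\log\log n)^2}\Big)$$
(Theorem 8). Hence some key moves $\Omega((\log n/\log\log n)^2)$ times in expectation. To our knowledge, this is the first superlogarithmic lower bound for unrestricted randomized LLAs at constant density.
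- In the key model, the expected amortized cost can be $\Omega(1+\varepsilon\log n)$, even under the promise $P\le(c+\delta)Q$ (Theorem 7). A model that never underestimates the density by more than this constant factor can thus be as useless as no model.
- Without predictions, the amortized cost is $\Omega(\log n)$ already when keys come from $\{1,\dots,\lceil(1+\delta)m\rceil\}$ (Theorem 6). For the universe $\{1,\dots,m\}$ no key ever has to be relocated.

The upper and lower bounds differ by powers of $\log\log n$, and we do not close these gaps. Like earlier work, we count movements and make no claim about running time.

**Techniques.** Randomized LLAs beat deterministic ones by moving free space toward regions that are likely to receive insertions. Our adversary delivers keys in bursts that are *thin* at every scale: each burst is small compared with the keys already stored where it lands, so following it is expensive. The bursts nevertheless pile up in a few unpredictable places.

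We measure the space available to a future key by the Poisson integral of the current layout. This is a martingale while the LLA stays still, and one movement can substantially improve it at only $O(1)$ scales. For weighted costs, we hide the expensive keys next to the pile-ups and repeat the construction on them.

### 1.2 Related Work

**Online list labeling data structures.** Itai, Konheim and Rodeh [11] gave the $O(\log^2 n)$ bound. Bulánek, Koucký and Saks [5] proved it optimal for deterministic algorithms, even when the universe is only a sufficiently large constant times $m$. Bender et al. [2] reached $O(\log^{3/2}n)$ with randomization and showed this to be optimal for history-independent structures. The See-Saw algorithm [3] improved this to $O(\log n(\log\log n)^3)$.

The closest result to our lower bounds is the randomized $\Omega(\log n)$ bound of [6], which builds on ideas of Dietz, Seiferas and Zhang [8]. We know of no earlier randomized bound for a universe of linear size. Running a hard instance in successive phases is also how [5] treats full arrays.

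**Per-key guarantees.** Devanny, Fineman, Goodrich and Kopelowitz [7] introduced *house numbering*, in which the goal is to minimize the largest number of times any key is relabeled. They give trade-offs between this number and the label length. Our cost-model bounds without predictions determine the randomized per-key expected cost in linear space up to $\log\log n$ factors. The lower bound applies a fortiori to the expected maximum.

**Learned data structures.** Kraska et al. [12] suggested spacing keys according to a learned distribution function, and ALEX [10] implements this idea. Zeighami and Shahabi [14] bound the operation times of learned indexes under distribution shift. Dinitz et al. [9] study binary search with distributional predictions. The structure in Section 3.2 is that of [13] with a different density threshold; only its analysis is new.

## 2 Preliminaries

**Problem definition.** Each stored key has a *label* in $\{1,\dots,m\}$, and labels must increase with the keys. A *movement* is any assignment of a new label, including the first. The adversary is oblivious to the random bits of the LLA. Constants may depend on $c$ and $\delta$, logarithms are base 2, and $n$ is sufficiently large.

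For lower bounds we exhibit a random input that is expensive for every deterministic LLA. By averaging, every randomized LLA then has a fixed input that is expensive in expectation.

**Data structure model.** We use the following result of [3]. For every constant $\gamma>0$, there is a randomized LLA with $s$ slots that holds up to $(1-\gamma)s$ keys and has expected amortized cost $C(s)=O(\log s(\log\log s)^3)$ per insertion and deletion. We take $C$ to be nondecreasing and at least $\log s$.

Section 3.2 needs this guarantee for short sequences that start from a loaded array.

**Lemma 1.** There is an LLA with $s$ slots that can be initialized with any $s_0\le(1-\gamma)s$ keys at cost $s_0$, and that then serves any $k\le(1-\gamma)s-s_0$ insertions at expected cost at most $2kC(s)$.

*Proof.* Only ranks matter, so there are finitely many sequences and deterministic strategies. By the minimax theorem, it suffices to find, for each distribution on sequences, a deterministic strategy of expected cost at most $2C(s)\,\mathbb E k$.

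Load $s_0$ keys into the black box and run $t$ independent episodes. Each episode inserts a random sequence and then deletes it. Some episode has expected cost at most $2C(s)\,\mathbb Ek+O(sC(s)/t)$. Fixing the earlier episodes and the random bits gives an initial layout and a deterministic strategy with this cost. Let $t\to\infty$. ∎

## 3 Our Data Structures

### 3.1 Predicted Costs

The idea is multiplicative weights. A key is represented by a block of copies in a simulated LLA, and a block that moves often is doubled. To keep the simulated input oblivious, we let doubling depend on the *expected* number of movements.

**Data structure description.** Put $\kappa=(c-1)/4$ and $n'=(1+2\kappa)n$. Let $\mathcal B$ be a simulated black box with $m$ slots and capacity $n'$. Define
$$\tau=1+\frac{4C(m)\,n'}{\kappa n}=O(C(n)).$$

Key $x$ has a *level* $j_x$, initially $0$, and $\lceil\kappa nq_x2^{j_x}\rceil$ consecutive copies in $\mathcal B$. Its *span* is the range of slots from its first copy to its last. Spans are disjoint and sorted, so $x$ may be stored anywhere in its span.

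An *eviction* is a movement of $x$ in a step in which $x$ neither arrives nor changes level. Let $M_x$ be the expected number of evictions of $x$ in the preceding steps. The expectation is over the random bits of $\mathcal B$, so the LLA can compute it.

**Insertion algorithm.**

1. Increase the level of every key with $M_x\ge(j_x+1)\tau$ by one.
2. Insert all missing copies into $\mathcal B$, including those of the new key.
3. Place each key that is new, has changed level, or lies outside its span at the slot of its median copy.

By induction on the steps, the levels and the sequence given to $\mathcal B$ are deterministic functions of the input.

**Theorem 2.** Every key $x$ moves $O(C(n)\log(2/q_x))$ times in expectation. For every cost vector $w$, the expected weighted cost is $O((1+\eta)C(n))$.

*Proof.* We show by induction that
$$\sum_x q_x2^{j_x}\le 2. \tag{1}$$
This also shows that $\mathcal B$ never holds more than $n'$ copies.

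Suppose (1) held in all earlier steps. Then $\mathcal B$ has so far made at most $C(m)n'$ movements in expectation. When $x$ is evicted, its old slot lies outside its span. Hence at least half of its copies have moved since $x$ was last placed, and its level has not changed in that time.

The quantity $M_x$ grows by at most $1$ per step. A key now at level $j\ge1$ has therefore had at least $\tau-1$ expected evictions at level $j-1$. Each of them accounts for at least $\kappa nq_x2^{j}/4$ movements in $\mathcal B$, and no movement is counted twice. Thus
$$(\tau-1)\frac{\kappa n}{4}\sum_{x:\,j_x\ge1}q_x2^{j_x}\le C(m)n'.$$
The keys of positive level contribute at most $1$ to (1), and so do the others. This proves (1).

At the end, the expected number of movements of $x$ is at most $1+j_x+M_x\le(\tau+2)(j_x+1)$. By (1), $j_x\le\log(2/q_x)$. By Jensen's inequality and (1),
$$\sum_x w_xj_x-\eta=\sum_{x:\,w_x>0} w_x\log\frac{q_x2^{j_x}}{w_x}\le1. \qquad ∎$$

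### 3.2 Predicted Key Distributions

Fix $0<\delta<c-1$ and put $\gamma=\delta/(3c)$. Let $F$ be the distribution function of $Q$.

**Data structure description.** The *home* of $x$ is slot $\max\{1,\lceil mF(x)\rceil\}$. Build a binary tree on the slots by repeated halving. A node $J$ is *overfull* if more than $(1-\gamma)|J|$ stored keys have their home in $J$. The root is never overfull.

Among the parents of overfull nodes, call the maximal ones *active*. They are disjoint, none is overfull, and they contain the homes of all stored keys. Each active node stores these keys using Lemma 1, and is initialized when it becomes active. Since homes are monotone in the keys, the array is sorted.

**Theorem 3.** Let $\varepsilon'=\int(dP-(c-\delta)\,dQ)_+$, which is at most $\varepsilon$. For every insertion order, the expected amortized cost is $O(1+\varepsilon'C(n))$.

*Proof.* As in [13], consider a node $I$ that is active at the end. The initializations within it cost $O(|I|\log|I|)$ in total. The insertions within it cost $O(|I|C(|I|))$ in expectation.

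Write $P=P_1+P_2$ with $P_1=\min\{P,(c-\delta)Q\}$, and call each sample *regular* or *excess* accordingly. There are $\varepsilon'n$ excess samples in expectation.

The node $I$ has an overfull child $J$, and $|J|\ge|I|/3$. So one of two cases holds.

- More than $(1-2\gamma)|J|$ regular keys have their home in $J$. Their expected number is at most $(1-3\gamma)|J|$, so this has probability $e^{-\Omega(|J|)}$. Summed over all nodes of the tree, this case costs $O(n)$ in expectation.
- At least $\gamma|J|$ excess keys have their home in $J$. The final active nodes are disjoint, so those of this kind have expected total size $O(\varepsilon'n)$. They cost $O(\varepsilon'nC(n))$. ∎

## 4 Optimality for Randomized Learned List Labeling

We define the adversary and prove two lemmas about it in Section 4.1. We apply them to the key model in Section 4.2 and to the cost model in Section 4.3. Throughout, the LLA is deterministic.

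### 4.1 The Cascade

**Lower bound setup.** Fix $K$ stored keys $y_0<\dots<y_{K-1}$, called *anchors*. For $g<K-1$, let
$$\nu(g)=\mathrm{label}(y_{g+1})-\mathrm{label}(y_g),$$
and let $\nu(K-1)=m+\mathrm{label}(y_0)-\mathrm{label}(y_{K-1})$. We call $\nu(g)$ the size of *gap* $g$. The sizes sum to $m$, and $\nu(g)$ is at least the number of stored keys from $y_g$ up to, but not including, the cyclically next anchor.

We identify anchor $y_g$ with the point $g$, and gap $g$ with the arc $[g,g+1)$, of the circle $\mathbb R/K\mathbb Z$. We write $|x|$ for distance from $0$ on this circle.

The Cauchy density of scale $\sigma$, wrapped around the circle, is
$$p_\sigma(x)=\frac1\pi\sum_{k\in\mathbb Z}\frac{\sigma}{\sigma^2+(x+kK)^2}.$$
Scales add under convolution. For $\sigma\le K$, termwise estimates give
$$p_\sigma(x)=\Theta\Big(\frac{\sigma}{(\sigma+|x|)^2}\Big),\qquad |p_\sigma'(x)|=O\Big(\frac{p_\sigma(x)}{\sigma+|x|}\Big). \tag{2}$$

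**Adversary definition.** Choose scales $1\le\sigma_0<\dots<\sigma_L\le K$ with $2\le\sigma_\ell/\sigma_{\ell-1}\le4$. Take $R$ complete binary trees of height $L$, and number their $N=R2^L$ leaves from left to right. Each node $v$ gets a *center* $z_v$ on the circle, and each leaf $i$ gets a *target* $X_i$, as follows. Every $\xi$ denotes a fresh standard Cauchy variable.

- The centers of the roots are independent and uniform.
- A child of a node $v$ of height $\ell$ has center $z_v+(\sigma_\ell-\sigma_{\ell-1})\xi$.
- A leaf $i$ has target $X_i=z_i+\sigma_0\xi$.

Given the center of a node $v$ of height $\ell$, the target of any leaf below it has density $p_{\sigma_\ell}(x-z_v)$. We call this process a *cascade*. Let $g_i$ be the gap containing $X_i$. We say that leaf $i$ *hits* $g_i$, and that it is a *repeat* if an earlier leaf hits the same gap.

In step $i$, we first reveal $X_i$ and the centers on the path to leaf $i$. Let $\mathcal F_i$ denote everything revealed so far. The adversary then inserts some keys, chosen as a function of $\mathcal F_i$, and the LLA responds. Let $\nu_i$ be the gap sizes after step $i$, and let $\mathcal M_i$ be the set of anchors moved in step $i$.

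For a node $v$ of height $\ell$ and a point $y$, put
$$r_\ell=\frac{2^\ell}{\sigma_\ell}\le1,\qquad u_v(y)=\frac{\sigma_\ell}{\sigma_\ell+|y-z_v|}.$$
By (2), given $z_v$, the expected number of leaves below one child of $v$ that hit a gap touching $y$ is $\Theta(r_\ell u_v(y)^2)$. So $r_\ell$ measures how thin the bursts at height $\ell$ are.

An ancestor $v$ of a node $v'$ is *open* for $v'$ if $v'$ lies in its left subtree. We allow any rule that declares nodes *good*, provided it depends only on the position of the node and on the centers along its path from the root. A node is *tracked* if it and all its ancestors are good.

The *leverage* of anchor $y$ in step $i$ is
$$\lambda_i(y)=\max_v\; r_{\mathrm{height}(v)}\sqrt{u_v(y)}.$$
The maximum is over tracked ancestors $v$ that are open for leaf $i$, and is $0$ if there are none.

The first lemma says that the LLA must pay to make the gaps that are hit larger than average.

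**Lemma 4.** Let $A>0$ and $\psi(a)=a/(a+A)$. Then
$$\sum_{i=1}^N\mathbb E\big[\mathbf 1\{i\text{ tracked}\}\,\psi(\nu_{i-1}(g_i))\big]\le N\psi(m/K)+O(1)\cdot\mathbb E\sum_{i=1}^N\sum_{y\in\mathcal M_i}\lambda_i(y).$$

*Proof.* For each leaf $j$, we follow two quantities until its target is revealed:
$$a_j=\sum_g\Pr[g_j=g\mid\text{revealed variables}]\,\nu(g),\qquad \Phi_j=\mathbf 1\{\text{all revealed nodes on the path to }j\text{ are good}\}\,\psi(a_j).$$
Initially $a_j=m/K$. Just after $X_j$ is revealed, $\Phi_j$ equals the $j$th term inside the expectation on the left.

While variables are being revealed, $\nu$ is fixed and $a_j$ is a martingale. Since $\psi$ is concave and the indicator can only fall, $\mathbb E\Phi_j$ does not increase. It remains to bound the increase of $\sum_{j>i}\Phi_j$ caused by the response in step $i$.

We can pass from the old anchor labels to the new ones by moving each anchor at most once and keeping the anchors sorted. First move those that go left, from left to right. Then move those that go right, from right to left. So consider one such move, of an anchor $y$. It transfers $\Delta\le\nu(g)$ slots from a gap $g$ to a gap $g'$, where both gaps touch $y$.

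A leaf $j$ in a later tree has $a_j=m/K$ regardless of the layout. Every other leaf $j>i$ lies in the right subtree of an ancestor $v$ that is open for $i$, and $v$ is its deepest revealed ancestor. If $v$ is not tracked then $\Phi_j=0$.

Otherwise let $v$ have height $\ell$. Write $\sigma=\sigma_\ell$, $u=u_v(y)$, and $\varphi(g)=\int_g p_\sigma(x-z_v)\,dx$. By (2) and $\sigma\ge1$,
$$\varphi(g)=\Theta(u^2/\sigma),\qquad|\varphi(g')-\varphi(g)|=O(\varphi(g)\,u/\sigma).$$
Before the move, $a_j\ge\Delta\varphi(g)$. By concavity, $\Phi_j$ increases by at most
$$\psi'(a_j)\,\Delta\,|\varphi(g')-\varphi(g)|=O\Big(\frac u\sigma\Big)\frac{t}{(1+t)^2},\qquad\text{where } t=\frac{\Delta\varphi(g)}A=\Theta\Big(\frac{\Delta u^2}{A\sigma}\Big).$$
Moreover,
$$\frac t{(1+t)^2}\le\min\{t,1/t\}^{1/4}=O(u^{-1/2})\min\Big\{\frac{\Delta}{A\sigma},\frac{A\sigma}{\Delta}\Big\}^{1/4}.$$
The $2^{\ell-1}$ leaves of the right subtree of $v$ therefore gain at most
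$$O(r_\ell\sqrt u)\cdot\min\Big\{\frac{\Delta}{A\sigma_\ell},\frac{A\sigma_\ell}{\Delta}\Big\}^{1/4}$$
in total. There is at most one open ancestor of each height, and the scales grow geometrically. Summing over $\ell$ gives $O(\lambda_i(y))$. ∎

The second lemma says that thin bursts still pile up. This is the familiar clustering of critical branching processes, and we prove it by the second moment method.

Put $S_\ell=r_1+\dots+r_\ell$. We will use the following observation twice.

> $(*)$ Condition on the target of a leaf $j$ and the centers on its path. For any gap, the expected number of other leaves that hit it and lie below the height-$\ell$ ancestor of $j$ is $O(S_\ell)$.

Indeed, $2^{h-1}$ leaves branch off at height $h$, and each has a target of density $O(1/\sigma_h)$.

**Lemma 5.** For every $\beta>0$ there is a constant $\Lambda(\beta)\ge1$ such that, if $S_L\ge\Lambda(\beta)$, a uniformly random leaf is a repeat with probability at least $1-\beta$.

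*Proof.* Condition on the leaf $i$, its target, and the centers on its path. Let $v$ be an ancestor of height $\ell$ that is not open for $i$. Let $W_v$ count the leaves in its left subtree that hit $g_i$. These counts are conditionally independent.

We have $\mathbb EW_v=\Theta(r_\ell u_v(X_i)^2)$. By $(*)$, $\mathbb EW_v^2=O(1+S_{\ell-1})\,\mathbb EW_v$. Hence
$$\Pr[W_v\ge1]\ge\frac{(\mathbb EW_v)^2}{\mathbb EW_v^2}=\Omega\big(\omega_\ell\,u_v(X_i)^2\big),\qquad\text{where }\omega_\ell=\frac{r_\ell}{1+S_{\ell-1}}.$$
Regard $\omega_\ell\le1$ as the weight of height $\ell$. The total weight $H$ satisfies $H\ge\ln(1+S_L)$.

Now remove the conditioning. Each height is open independently with probability $1/2$. By Chebyshev's inequality, the heights that are not open have weight at least $H/4$, except with probability $4/H$.

For each ancestor $v$ and each $\theta>0$, the Cauchy tail gives $\Pr[u_v(X_i)<\theta]=O(\theta)$. By Markov's inequality, the heights where this happens have weight at most $H/8$, except with probability $O(\theta)$.

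So $i$ fails to be a repeat with probability at most
$$4/H+O(\theta)+\exp(-\Omega(\theta^2H)).$$
Choose $\theta$ small and then $\Lambda(\beta)$ large. ∎

### 4.2 Small Universes and Predicted Key Distributions

In this subsection all nodes are good, and we use the *flat* cascade
$$L=\lfloor\tfrac12\log n\rfloor,\qquad\sigma_\ell=2^\ell L/\Lambda(\beta),$$
for a small constant $\beta$. Then $S_L=\Lambda(\beta)$, and every leverage is $O(1/\log n)$.

Suppose that every repeat finds its gap of size at least $(1+\delta')m/K$, for a constant $\delta'>0$. Apply Lemmas 4 and 5 with $A=m/K$. They give
$$(1-\beta)N\,\frac{1+\delta'}{2+\delta'}\le\frac N2+O\Big(\frac1{\log n}\Big)\,\mathbb E\sum_i|\mathcal M_i|.$$
For $\beta$ small in terms of $\delta'$, we obtain
$$\mathbb E\sum_i|\mathcal M_i|=\Omega(N\log n). \tag{3}$$

**Theorem 6.** For every constant $\delta>0$, every randomized LLA has expected amortized cost $\Omega(\log n)$ on some sequence of $n$ keys from $\{1,\dots,\lceil(1+\delta)m\rceil\}$.

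*Proof.* Choose an integer constant $b$ large enough that $K=\lfloor(1+\delta)m/b\rfloor\le n/2$. Insert the anchors $1,b+1,\dots,(K-1)b+1$. Run a flat cascade with $R=\lfloor n/(2b\,2^L)\rfloor$, so that $N=\Theta(n)$ and $Nb\le n/2$.

When a gap is hit for the first time, insert the $b-1$ integers following its left anchor. At the end, insert arbitrary keys to reach $n$.

Every repeat finds a gap of size at least $b\ge(1+\delta)m/K$. Now apply (3). ∎

**Theorem 7.** Let $\delta>0$ be a constant and let $0<\varepsilon\le1$. For every randomized LLA and every $Q$, there are a distribution $P\le(c+\delta)Q$ within total variation distance $\varepsilon$ of $Q$ and a randomized rule for ordering the samples such that the expected amortized cost is $\Omega(1+\varepsilon\log n)$.

*Proof.* We may assume that $\delta\le1$, that $\varepsilon\ge1/\log n$, and that $Q$ is uniform on $[0,1)$. Cut $[0,1)$ into $K=\lfloor n^{3/4}\rfloor$ equal *cells*, numbered like the gaps, and put $b=n/K$. Run a flat cascade, choosing $R$ so that
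$$\theta=(c+\delta-1)N/K\in[\varepsilon\delta/8,\ \varepsilon\delta/4].$$

List the cells that are hit, in order of first hit. Extend the list to exactly $N$ distinct cells. Let $P$ be the mixture of $Q$, with weight $1-\theta$, and the uniform distribution on the listed cells, with weight $\theta$. Then $P\le(c+\delta)Q$, and the total variation distance is at most $\theta\le\varepsilon$.

We can generate the samples using randomness independent of the cascade. With probability $1-\theta$, a sample is a uniform *background* point. Otherwise it is an *extra* point, specified by a uniform index in the list and a uniform position within a cell.

Choose a constant $\kappa\in(0,1/4)$ with $3\kappa(c+\delta-1)\le\delta/8$. By Chernoff bounds, all of the following hold with probability $1-o(1)$.

- Every cell contains at least $(1-\theta-\delta/8)b$ background points.
- In every cell, the first $\lfloor\kappa b\rfloor$ background points lie in the first $2\kappa$-fraction of the cell.
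- Every index has at least $(c+\delta-1-\delta/8)b$ extra points beyond that fraction.

Fix such an outcome. Insert the background points first. When the cascade hits a new cell, insert the extra points of that cell. Insert the remaining points at the end.

For each $j\le\lfloor\kappa b\rfloor$, take as anchors the $j$th background point of every cell. With these anchors, every repeat finds a gap of size at least
$$(1-\theta-\delta/8)b+(c+\delta-1-\delta/8)b\ge(c+\delta/2)b,$$
while $m/K=cb$. By (3), these anchors move $\Omega(N\log n)$ times in expectation.

The anchor sets for different $j$ are disjoint. The expected total cost is therefore $\Omega(bN\log n)=\Omega(\varepsilon n\log n)$. ∎

### 4.3 Predicted Costs

**Theorem 8.** Let $0\le\eta\le\log n$, and let all predictions be $q_x=1/n$. For every randomized LLA there are an input and costs $w$ of error at most $\eta$ for which the expected weighted cost is
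$$\Omega\Big(\log n+\frac{\eta\log n}{(\log\log n)^2}\Big).$$

The term $\Omega(\log n)$ follows from Theorem 6 with uniform costs. For the other term, we run many stages, each using only a small fraction of the keys. The bursts of a stage must then overload gaps despite ample free space, so we let them thicken as they descend. They remain thin relative to the *expected cost* of the anchors near them, and this is what makes following them expensive.

**Adversary definition.** Put
$$T=\Big\lfloor\frac{\log n}{a_1\log\log n}\Big\rfloor,$$
where $a_1$ is a large constant. First insert $\lfloor n/2\rfloor$ keys, which are the anchors of stage 1.

A stage that begins with $K\ge\sqrt n$ anchors uses the scales
$$\sigma_\ell=\frac{T}{4\Lambda(1/4)}\,(2e^{1/T})^\ell,$$
with $L$ maximal subject to $\sigma_L\le K$. Then $\frac13\log n\le L\le\log n$, and
$$r_\ell=\frac{4\Lambda(1/4)}{T}\,e^{-\ell/T},\qquad\Lambda(1/4)\le S_L=O(1).$$

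Put $N=T2^L$. Since $\sigma_L>K/4$, we have $N/K=\Theta(Tr_L)=\Theta(e^{-L/T})$. We choose $a_1$, and then a constant $a_2$, so that
$$(\log n)^{-a_2}\le N/K\le(\log n)^{-2}. \tag{4}$$

The stage runs a cascade with $2T$ trees, and hence has $2N$ steps. Each step inserts $B=\lceil8m/K\rceil$ new keys immediately after the left anchor of the gap that is hit.

The anchors of the next stage are the left anchors of all gaps hit in this stage, padded to exactly $2N$ with uniformly random other anchors of this stage.

We run
$$s=\Big\lfloor\frac{\eta-2}{3a_2\log\log n}\Big\rfloor$$
stages. If $s<1$, the bound $\Omega(\log n)$ already proves the theorem. The costs $w$ are uniform on the anchors that remain after the last stage.

By (4), every stage has at least $\sqrt n$ anchors, and the error of $w$ is at most $2+sa_2\log\log n\le\eta$. Each stage inserts $2NB=O(n/\log^2n)$ keys, so the total is at most $n$. We add arbitrary keys at the end to reach $n$.

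The number of anchors in each stage is deterministic, and each stage is invariant under cyclic shifts of its anchors. By backward induction, at the start of a stage with $K$ anchors, each anchor has conditional expected cost $1/K$. Consequently, within a stage,
$$\mathbb E[w_y\mid\mathcal F_i]=\frac{\Pr[\,y\text{ is an anchor of the next stage}\mid\mathcal F_i\,]}{2N}. \tag{5}$$
Here $\mathcal F_i$ includes the earlier stages, and after the last stage "next stage" refers to the support of $w$.

**Good nodes.** Split the heights $1,\dots,L$ into *blocks* of $T$ consecutive heights, discarding an incomplete last block. A node $v$ is good if every block lying entirely above it contains at least $T/4$ heights $h$ such that the ancestor $v_h$ of height $h$ is open for $v$ and
$$|z_{v_h}-z_v|\le384\,\sigma_h.$$

**Lemma 9.** A uniformly random leaf is tracked with probability $1-o(1)$.

*Proof.* Let $\xi_j$ be the Cauchy variable on the edge of its path from height $j$ to height $j-1$. Call height $h$ *calm* if
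$$|\xi_j|\le96\,(3/2)^{h-j}\quad\text{for all }1\le j\le h.$$
If $h$ is calm, every lower node $v$ on the path satisfies
$$|z_{v_h}-z_v|\le\sum_{j\le h}\sigma_j|\xi_j|\le96\,\sigma_h\sum_{k\ge0}(3/4)^k=384\,\sigma_h.$$
It therefore suffices that every block contain $T/4$ heights that are both open and calm.

The variable $\xi_j$ violates the condition exactly for $h=j,\dots,j+J_j-1$, for some $J_j\ge0$. The $J_j$ are independent, and $\Pr[J_j>k]\le(2/3)^k/96$. So $\mathbb EJ_j\le1/32$ and $\mathbb EJ_j^2=O(1)$.

The number of heights in a block that are not calm is at most $\sum_{j\in\text{block}}J_j+\max_jJ_j$. With probability $1-o(1)$, the maximum is at most $T/16$. By Chebyshev's inequality, except with probability $O(1/T)$, the sum is at most $T/16$ and at least $3T/8$ heights of the block are open. A union bound over the blocks adds $O(L/T^2)=o(1)$. ∎

The next lemma shows that an anchor with high leverage is likely to be expensive.

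**Lemma 10.** For every step $i\le N$ of a stage and every anchor $y$,
$$\mathbb E[w_y\mid\mathcal F_i]=\Omega\big(T\lambda_i(y)/N\big).$$

*Proof.* Let $W$ count the leaves after $i$ that hit the gap with left anchor $y$, and let $\mu=\mathbb E[W\mid\mathcal F_i]$. These leaves fall into conditionally independent groups: the right subtrees of the open ancestors, and the later trees. There are between $T$ and $2T$ later trees, so
$$\mu=\Theta\Big(Tr_L+\sum_{v\text{ open for }i}r_{\mathrm{height}(v)}\,u_v(y)^2\Big)=O(1). \tag{6}$$

By $(*)$ and independence of the groups, $\mathbb E[W^2\mid\mathcal F_i]=O(\mu(1+S_L+\mu))=O(\mu)$. Hence $\Pr[W\ge1\mid\mathcal F_i]=\Omega(\mu)$. In view of (5), it remains to show that $\mu=\Omega(T\lambda_i(y))$.

We may assume $\lambda_i(y)>0$. Let the tracked ancestor $v$, of height $\ell$, attain the leverage. Write $u=u_v(y)$ and $h_0=\ell+\lceil\log(1/u)\rceil$. Then
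$$\sigma_h\ge|y-z_v|\quad\text{for }h\ge h_0,$$
$$r_h\ge e^{-3}r_\ell\sqrt u=e^{-3}\lambda_i(y)\quad\text{for }h\le h_0+2T.$$

If $L\le h_0+2T$, the first term of (6) is $\Omega(T\lambda_i(y))$.

Otherwise the heights $h_0+1,\dots,h_0+2T$ contain a whole block. Since $v$ is good, this block contains $T/4$ ancestors $v_h$ that are open for $i$ and satisfy $|y-z_{v_h}|\le385\,\sigma_h$. Each of them contributes $\Omega(\lambda_i(y))$ to (6). ∎

*Proof of Theorem 8.* Fix a stage and condition on the earlier ones. Apply Lemma 4 to its first $T$ trees, with $A=B$.

By Lemmas 5 and 9, a uniformly random leaf of these trees is a tracked repeat with probability at least $1/2$. Such a leaf finds a gap of size at least $B$, and $\psi(B)=1/2$. The left side of Lemma 4 is thus at least $N/4$, whereas $N\psi(m/K)\le N/8$. Hence
$$\mathbb E\sum_{i\le N}\sum_{y\in\mathcal M_i}\lambda_i(y)=\Omega(N).$$

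The set $\mathcal M_i$ is determined by $\mathcal F_i$. By Lemma 10, the expected weighted cost of the stage is at least
$$\mathbb E\sum_{i\le N}\sum_{y\in\mathcal M_i}\mathbb E[w_y\mid\mathcal F_i]=\Omega(T).$$
Summing over the stages gives $\Omega(sT)=\Omega(\eta\log n/(\log\log n)^2)$. ∎

The weighted cost is an average of the numbers of movements of individual keys. Taking $\eta=\log n$ in Theorem 8 and $q_x=1/n$ in Theorem 2 gives the following.

**Corollary 11.** For every randomized LLA with $cn$ slots, some input makes one fixed key move $\Omega((\log n/\log\log n)^2)$ times in expectation. There is a randomized LLA for which every key of every input moves $O(\log^2n(\log\log n)^3)$ times in expectation.

## 5 Conclusion

The two kinds of distributional prediction behave very differently. A model of the costs degrades gradually: up to $\log\log n$ factors, each bit of divergence adds $\log n$ to the cost. With no model of the costs, even randomized algorithms pay nearly $\log^2n$. A model of the keys is fragile. Once it may underestimate the density by more than the slack of the array, it gives essentially no worst-case advantage.

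Three questions remain. What are the exact powers of $\log\log n$? Can the upper bound in Corollary 11 be made to hold for all keys simultaneously with high probability? Can it be achieved with polylogarithmic time per insertion?
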